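# Attractors for singularly perturbed hyperbolic equations on arbitrary domains: optimal upper semicontinuity and failure of continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the attractors $\mathcal A_\varepsilon$ of the equations $\varepsilon u_{tt}+u_t+\mathbf Au=f(x,u)$ on an arbitrary open set $\Omega\subset\mathbb R^3$, where $\mathbf A$ is an elliptic operator with measurable coefficients. The nonlinearity may have any subquintic growth, or any polynomial growth if it is defocusing. We prove that, for small $\varepsilon$, the attractors consist of strong solutions and are upper semicontinuous at $\varepsilon=0$ in $D(\mathbf A)\times D(\mathbf A)$. Neither factor can be replaced by the domain of a higher power of $\mathbf A$. We also show that continuity at $\varepsilon=0$ is false in general, even for the Laplacian on a box and a smooth nonlinearity.

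## 1. Introduction

Hale and Raugel investigated the limit $\varepsilon\to0$ for the attractors of $\varepsilon u_{tt}+u_t-\Delta u=f(u)+g(x)$, with subcritical $f$, on bounded smooth domains and convex polyhedra. In [3] they proved upper semicontinuity in $H^1_0\times L^2$. In [4] they proved lower semicontinuity when all equilibria are hyperbolic. Prizzi and Rybakowski [12] considered the more general problems
$$\varepsilon u_{tt}+u_t+\beta(x)u-\sum_{ij}(a_{ij}(x)u_{x_j})_{x_i}=f(x,u),\qquad u|_{\partial\Omega}=0,\tag{$H_\varepsilon$}$$
$$u_t+\beta(x)u-\sum_{ij}(a_{ij}(x)u_{x_j})_{x_i}=f(x,u),\qquad u|_{\partial\Omega}=0,\tag{$P$}$$
on an arbitrary open set $\Omega\subset\mathbb R^3$, with measurable coefficients and $f$ of cubic growth. They obtained upper semicontinuity in $H^1_0\times H^{-\alpha}$ for $0<\alpha\le1$.

Prizzi [9] later reached $H^1_0\times L^2$, through a uniform bound in $D(\mathbf A)\times H^1_0$, assuming also that $\partial_{uu}f$ is Lipschitz in $u$. This is the best result we know in this generality. Faster growth has been treated on smooth bounded domains, notably by Zelik [15] for supercritical defocusing nonlinearities and small $\varepsilon$; see also [7]. The theory for growth between cubic and quintic [6] uses Strichartz estimates, which are not available here.

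We go beyond [9, 12] in three respects. We obtain the strongest topology in the scale of $\mathbf A$. We remove the restriction to cubic growth, with no further assumption on $\Omega$ or on the linear part. Finally, we show that lower semicontinuity can fail, although the equilibria do not depend on $\varepsilon$.

Several tools come from earlier work. Comparing a weak solution with the solution of a more strongly damped auxiliary equation is an idea of Zelik [15]. Relative energies for supercritical wave equations were used by Struwe [13], and energy majorants appear in [15, 2]. Adding a large multiple of the identity to the differentiated equation is as in [9], and the tail estimates follow [14, 11]. Two-dimensional kernels were used for a different counterexample by Poláčik and Rybakowski [8].

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the scalar product and norm of $L^2(\Omega)$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. We set $f'=\partial_uf$, $f''=\partial_{uu}f$ and $F(x,u)=\int_0^uf(x,s)\,ds$, and we usually omit $x$.

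**Assumption 1.1.** The matrix $(a_{ij})$ is measurable, symmetric, bounded and uniformly positive definite. The function $\beta$ is measurable, and for every $\eta>0$ there is $C_\eta$ with
$$\int|\beta|y^2\le\eta\int|\nabla y|^2+C_\eta\int y^2,\qquad y\in H^1_0(\Omega).\tag{1.1}$$
The self-adjoint Dirichlet realization $\mathbf A$ of $\beta-\sum\partial_i(a_{ij}\partial_j)$ satisfies $\mathbf A\ge\lambda_1>0$.

Let $H_s$, $s\in\mathbb R$, be the scale of spaces with norms $|y|_s=|\mathbf A^{s/2}y|$. Thus $H_0=L^2$, $H_1=H^1_0$ and $H_2=D(\mathbf A)$.

**Assumption 1.2.** The function $f$ is measurable in $x$ and $C^2$ in $u$, and $p\ge3$ is a real number.

1. $f(\cdot,0)\in L^2$, $f'(\cdot,0)\in L^\infty$ and $|f''(x,u)|\le C(1+|u|^{p-2})$.
2. $F\le c(x)$ and $uf-\mu F\le c(x)$, for some $\mu>0$ and $c\in L^1$.
3. If $p\ge5$, then $f'(x,u)\le C-\kappa_0|u|^{p-1}$ for some $\kappa_0>0$.

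We may assume $c\ge0$ and $\mu\le1$. The hypotheses of [12] correspond to $p=3$ (see Remark 3.4).

For $p>3$ we must specify the notion of solution. Let $0<\varepsilon\le1$ and put
$$V=H_1\cap L^{p+1},\qquad\gamma=\tfrac14\min(1,\lambda_1),\qquad\delta=\mu\gamma,$$
$$E(u,v)=\tfrac\varepsilon2|v|^2+\tfrac12|u|_1^2-\int F(u).$$
An *energy solution* is a distributional solution of $(H_\varepsilon)$ such that $(u,u_t)$ is weakly continuous into $V\times H_0$, together with a locally absolutely continuous function $\overline E$ satisfying
$$\overline E\ge E(u,u_t),\qquad\overline E'\le-|u_t|^2-\delta\big(\overline E-E(u,u_t)\big).\tag{1.2}$$
When Cauchy data are prescribed at $t=0$, we require $\overline E(0)=E(u(0),u_t(0))$. Solutions obeying the energy identity satisfy (1.2) with $\overline E=E$. For $p=3$, energy solutions are just mild solutions.

Let $\mathcal K_\varepsilon$ be the set of energy solutions on $\mathbb R$ with bounded $\overline E$. Let $\mathcal K_0$ be the set of solutions of $(P)$ on $\mathbb R$ that are bounded in $V$. Define
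$$\mathcal A_\varepsilon=\{(u(0),u_t(0))\mid u\in\mathcal K_\varepsilon\},\qquad\varepsilon\ge0.$$
For $p=3$ these are the attractors of [10, 11, 12].

**Theorem 1.3.** *Under Assumptions 1.1 and 1.2 there are $\varepsilon_0\in\,]0,1]$ and $C$ such that the following holds.*

1. *Let $0<\varepsilon\le\varepsilon_0$. Every $z\in V\times H_0$ is the Cauchy datum of an energy solution on $[0,\infty[$. If $z\in\mathcal A_\varepsilon$, this solution is unique and stays in $\mathcal A_\varepsilon$. The set $\mathcal A_\varepsilon$ is compact in $V\times H_0$. For every $r$, it attracts in that norm, uniformly, all energy solutions with $\overline E(0)\le r$.*
2. *For $0<\varepsilon\le\varepsilon_0$ and $u\in\mathcal K_\varepsilon$,*
$$\sup_{\mathbb R}\big(|u|_2+|u_t|_2+|u_{tt}|_1+\sqrt\varepsilon|u_{ttt}|\big)+\int_{\mathbb R}\big(|u_t|^2+|u_{tt}|^2+|u_{ttt}|^2\big)dt\le C.\tag{1.3}$$
3. *The family $(\mathcal A_\varepsilon)$ is upper semicontinuous at $0$ in $D(\mathbf A)\times D(\mathbf A)$:*
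$$\lim_{\varepsilon\to0^+}\ \sup_{y\in\mathcal A_\varepsilon}\ \inf_{z\in\mathcal A_0}|y-z|_{H_2\times H_2}=0.$$

The topology is optimal by Remark 3.5. The one-sided nature of the conclusion is also unavoidable.

**Theorem 1.4.** *Let $\Omega=\,]-\frac\pi2,\frac\pi2[^2\,\times\,]-\frac\pi4,\frac\pi4[$ and $\mathbf A=-\Delta$. There are $f\in C^\infty(\overline\Omega\times\mathbb R)$, satisfying Assumption 1.2 with $p=3$, and $(u_*,v_*)\in\mathcal A_0$, such that*
$$\liminf_{\varepsilon\to0^+}\ \inf_{(u,v)\in\mathcal A_\varepsilon}|u-u_*|>0.$$

The example depends on $x$ and is not analytic. We do not know whether one exists of the form $f(u)+g(x)$.

## 2. Preliminaries

Constants in Sections 2 and 3 do not depend on $\varepsilon$. Put $\Phi(u,v)=\varepsilon\langle u,v\rangle+\frac12|u|^2$. Testing $(H_\varepsilon)$ with $u$ gives
$$\Phi'=\varepsilon|u_t|^2-|u|_1^2+\langle f(u),u\rangle.\tag{2.1}$$
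Hence
$$-|u_t|^2+\delta E+\gamma(\Phi'+\delta\Phi)=-Q(u,u_t)+\gamma\int\big(uf(u)-\mu F(u)\big),\tag{2.2}$$
where
$$Q(u,v)=(1-\gamma\varepsilon-\tfrac{\delta\varepsilon}2)|v|^2+(\gamma-\tfrac\delta2)|u|_1^2-\delta\gamma\Phi(u,v).$$
By the choice of $\gamma$,
$$Q\ge0,\qquad E+\gamma\Phi\ge\tfrac\varepsilon4|v|^2+\tfrac12|u|_1^2-\int F(u).\tag{2.3}$$

**Lemma 2.1.** *Energy solutions exist on $[0,\infty[$ for all Cauchy data in $V\times H_0$. There is $R_0$ such that those with $\overline E(0)\le r$ satisfy, for some $t_0=t_0(r)$,*
$$\sup_{t\ge t_0}\big(|u|_V+\sqrt\varepsilon|u_t|+|\overline E|\big)+\int_{t_0}^\infty|u_t|^2dt\le R_0.\tag{2.4}$$
*Elements of $\mathcal K_\varepsilon$ satisfy (2.4) on all of $\mathbb R$.*

*Proof.* By (1.2) and (2.2),
$$(\overline E+\gamma\Phi)'+\delta(\overline E+\gamma\Phi)\le\gamma\|c\|_1.$$
With (2.3), this bounds $|u|_1$, $\sqrt\varepsilon|u_t|$, $|\overline E|$ and $-\int F(u)$ for large $t$. For $p\ge5$, Assumption 1.2(3) then bounds $\|u\|_{p+1}$. The integral is bounded because $\overline E'\le-|u_t|^2$. For $u\in\mathcal K_\varepsilon$, let the initial time tend to $-\infty$.

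For existence, take Galerkin approximations in $V$. With $\Psi=E+\gamma\Phi$, they satisfy
$$\Psi(t)+\int_0^te^{-\delta(t-s)}\Big(Q-\gamma\int(uf-\mu F)\Big)ds=e^{-\delta t}\Psi(0).$$
A subsequence converges to a distributional solution, weakly in $V\times H_0$ for each $t$, and with $u$ converging in $L^2$ on bounded subsets of $\Omega$. The quadratic parts on the left are nonnegative, and Fatou's lemma applies to $c-F$ and $c-(uf-\mu F)$. So the limit satisfies the same relation with $\le$. By (2.2), this means that
$$E(t)\le\overline E(t):=e^{-\delta t}E(0)+\int_0^te^{-\delta(t-s)}(\delta E-|u_t|^2)\,ds,$$
which gives (1.2). ∎

The next lemma is the Brezis–Kato argument [1].

**Lemma 2.2.** *Let $w\in H_2$ and $\mathbf Aw=Ww+h$, where $h\in H_0$ and $W_+$ satisfies (1.1) in place of $|\beta|$. For $2\le q<\infty$, $\|w\|_q$ is bounded in terms of $q$, $|w|_1$, $|h|$ and the constants $C_\eta$. In particular, $H_2\subset L^q$ continuously.*

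*Proof.* Let $m\ge2$, $w_M=\min(|w|,M)$ and $y=ww_M^{m-1}$. Test the equation with $ww_M^{2m-2}$. The principal part is at least a positive multiple of $\int|\nabla y|^2$, and it absorbs the potentials by (1.1). Letting $M\to\infty$, we obtain
$$\|w\|_{6m}^{2m}\le C_m\big(\|w\|_{2m}^{2m}+|h|\,\|w\|_{4m-2}^{2m-1}\big).$$
Iterate, starting from $m=2$. ∎

Consequently, for $w$ in a bounded subset of $H_2$, the functions $f'(w)$ and $f''(w)$ are bounded in $L^\infty+L^q$ for every finite $q\ge2$. Therefore
$$|f'(w)y|\le C|y|_1,\qquad|f''(w)y\tilde y|\le C|y|_1|\tilde y|_1.\tag{2.5}$$

For $b>0$, consider the symbol $m=b-\varepsilon\tau^2+i\tau$. Distinguishing the cases $2\varepsilon\tau^2\le b$ and $2\varepsilon\tau^2>b$, we find
$$|m|\ge|\tau|,\qquad|m|\ge\min\big(b/2,\sqrt{b/(2\varepsilon)}\big),\qquad(1+|\tau|)|m|\ge b/2.\tag{2.6}$$

**Lemma 2.3.** *Let $W(t,x)$ be measurable, with $|W(t)y|\le M|y|_1$ for all $t$ and $y\in H_1$, and let $8M^2\varepsilon\le1$. If $y,h\in L^2(\mathbb R;H_0)$ and*
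$$\varepsilon y_{tt}+y_t+\mathbf Ay=Wy+h$$
*in distributions, then*
$$\sup_{\mathbb R}\big(|y|_1^2+\varepsilon|y_t|^2\big)+\int_{\mathbb R}\big(|y|_1^2+|y_t|^2\big)\le C(M)\int_{\mathbb R}\big(|y|^2+|h|^2\big).$$

*Proof.* Let $K=4M^2$ and $\mathcal L=\varepsilon\partial_t^2+\partial_t+\mathbf A+K$. By the Fourier transform in $t$, the spectral theorem and (2.6), $\mathcal L^{-1}$ maps $L^2(\mathbb R;H_s)$ to $L^2(\mathbb R;H_{s+1})$ with norm at most $1/(2M)$. By duality, $W(t)$ maps $H_0$ to $H_{-1}$ with norm at most $M$.

Thus $\mathcal L^{-1}W$ has norm at most $1/2$ on both $L^2(\mathbb R;H_0)$ and $L^2(\mathbb R;H_1)$. Since
$$y=\mathcal L^{-1}Wy+\mathcal L^{-1}(Ky+h),$$
the Neumann series bounds $y$ in $L^2(\mathbb R;H_1)$. Now $\mathcal Ly\in L^2(\mathbb R;H_0)$, and $|m|\ge|\tau|$ bounds $y_t$ in that space. The linear energy identity gives the supremum bound. ∎

## 3. Proof of the main result

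For $K\ge1$, let $J$ be the spectral projection of $\mathbf A$ for $[0,K]$. Put
$$\mathbf B=\mathbf A+KJ,\qquad[y]^2=|y|_1^2+K|y|^2.$$
Then $\mathbf B\ge\mathbf A$ and $\mathbf B\ge K$, so $\frac12[y]^2\le\langle\mathbf By,y\rangle\le[y]^2$. Given $R$, all sufficiently large $K$ satisfy
$$\int(f'(w))_+y^2\le\tfrac18[y]^2\qquad\text{whenever }|w|_1\le R.\tag{3.1}$$
For $p<5$ this holds because $|w|^{p-1}$ is bounded in $L^{6/(p-1)}$ and $6/(p-1)>3/2$. For $p\ge5$ it holds with $K$ independent of $R$, since $f'\le C$.

Let $u$ be an energy solution satisfying (2.4) with $t_0=0$. Choose a smooth $\theta\colon\mathbb R\to[0,1]$ that vanishes for $t\le1/2$ and equals $1$ for $t\ge1$. With $\bar f(w)=f(w)-f(0)$, consider
$$\varepsilon w_{tt}+w_t+\mathbf Bw=\bar f(w)+k,\qquad k=\theta\,(f(0)+KJu),\qquad w(0)=w_t(0)=0.\tag{3.2}$$

**Proposition 3.1.** *There are $R\ge R_0$, $K$, $\varepsilon_0$ and $C$, independent of $u$, such that (3.1) holds and, for $\varepsilon\le\varepsilon_0$, problem (3.2) has a global solution with $|w|_1\le R$ and*
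$$\sup_{t\ge0}\big(|w|_2+|w_t|_1+\sqrt\varepsilon|w_{tt}|\big)+\int_0^\infty\big(|w_t|_1^2+\|w_t\|_{2p}^2\big)dt\le C.$$

*Proof.* By (2.5), the usual contraction argument, in the $C(H_1)$ metric on a ball of $L^\infty(H_2)\cap W^{1,\infty}(H_1)$, gives a local solution in $C(H_2)\cap C^1(H_1)\cap C^2(H_0)$. It continues as long as $(w,w_t)$ stays bounded in $H_2\times H_1$.

Suppose that $|w|_1\le R$ and $|w|_2\le R'$ on $[0,T]$, and that (3.1) holds. Let $M=M(R')$ be the constant in (2.5). The function $v=w_t$ has zero Cauchy data and solves
$$\varepsilon v_{tt}+v_t+\mathbf Bv=f'(w)v+k_t,\qquad\text{where }\int_0^\infty|k_t|^2\le CK^2.\tag{3.3}$$
Testing with $v_t$ and with $v$ gives
$$(\varepsilon|v_t|^2+\langle\mathbf Bv,v\rangle)'+|v_t|^2\le2M^2|v|_1^2+2|k_t|^2,\tag{3.4}$$
$$(|v|^2+2\varepsilon\langle v,v_t\rangle)'+\tfrac12[v]^2\le2\varepsilon|v_t|^2+\tfrac4K|k_t|^2.$$
Add $3\varepsilon$ times the first inequality to the second. If $\varepsilon\le\min(1/K,1/(24M^2))$, we obtain
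$$|v|^2+\varepsilon^2|v_t|^2+\int_0^t[v]^2\le CK,\tag{3.5}$$
with $C$ independent of $R$, $R'$ and $K$. We now use the equation in the form
$$\mathbf Bw=\bar f(w)+k-v-\varepsilon v_t.\tag{3.6}$$

Let $p<5$ and $s=(p-3)/2$. Then $\bar f$ maps bounded subsets of $H_1$ to bounded subsets of $H_{-s}$. Moreover,
$$|\mathbf B^{-1}KJu|_1\le|u|_1,\qquad|\mathbf B^{-1}y|_1\le K^{-(1-\sigma)/2}|y|_{-\sigma}\quad(0\le\sigma\le1).$$
Hence $|w|_1\le C_1+C(R)K^{-(5-p)/4}$, with $C_1$ independent of $R$, $R'$ and $K$. Choose $R=R_0+C_1+2$, and then $K$ so large that (3.1) holds and $|w|_1<R$.

Let $p\ge5$. Fix $K$ first. Testing (3.6) with $w$ gives $|w|_1\le C(K)$, and we choose $R>\max(R_0,C(K))$.

In both cases Lemma 2.2 applies to (3.6), with $W=\int_0^1f'(\tau w)\,d\tau$. It bounds $\|w\|_{2p}$, and hence $|w|_2$, by a constant depending only on $R$ and $K$. Choose $R'$ larger than this constant, and finally choose $\varepsilon_0$. By continuity, the assumed bounds persist. Inequalities (3.4) and (3.5) now give global existence, the supremum bound, and $\int_0^\infty(|v|_1^2+|v_t|^2)\le C$.

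It remains to estimate $\|v\|_{2p}$. Extend $v$ by zero for $t<0$. The right side of (3.3) is $h_1+h_2$, where
$$h_1=f'(w)v+\theta'f(0),\qquad h_2=K(\theta Ju)_t.$$
The term $h_2$ is bounded in $L^2(\mathbb R;H_1)$. Now let $s=1/p$. By interpolation and Lemma 2.2, $H_{2-s}\subset L^{2p}$, and $H_s\subset L^r$ for some $r>2$. The latter inclusion shows that $f'(w)$ maps $H_0$ boundedly to $H_{-s}$. Since
$$(f'(w)v)_t=f''(w)v^2+f'(w)v_t,$$
the term $h_1$ is bounded in $H^1(\mathbb R;H_{-s})$. The second and third inequalities in (2.6) then bound $v$ in $L^2(\mathbb R;H_{2-s})$. ∎

**Proposition 3.2.** *There is $\nu>0$ such that, for $\varepsilon\le\varepsilon_0$ and $t\ge1$, the difference $d=u-w$ satisfies*
$$|d|_V+\sqrt\varepsilon|d_t|\le Ce^{-\nu t}.$$

*Proof.* For $t\ge1$ we have $\varepsilon w_{tt}+w_t+\mathbf Aw=f(w)+KJd$. Define
$$\mathcal R=\tfrac12\langle\mathbf Bd,d\rangle-\int\big(F(u)-F(w)-f(w)d\big),\qquad\mathcal E=\tfrac\varepsilon2|d_t|^2+\mathcal R+\overline E-E(u,u_t).$$
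Expanding, we find
$$\mathcal E=\overline E-\varepsilon\langle u_t,w_t\rangle-\langle u,\mathbf Aw\rangle+\tfrac\varepsilon2|w_t|^2+\tfrac12|w|_1^2+\tfrac K2|Jd|^2+\int F(w)+\langle f(w),d\rangle.$$
Every term can be differentiated, because $w_t\in L^2_{\rm loc}(V)$ is an admissible test function for $u$ and the equation for $w$ holds in $H_0$. Using (1.2), we obtain
$$\mathcal E'\le-|d_t|^2-\delta(\overline E-E)-\int Nw_t,\qquad N=f(u)-f(w)-f'(w)d.\tag{3.7}$$

Put $\Pi=\int_\Omega\int_0^1(1-\tau)(f'(w+\tau d))_-\,d^2\,d\tau\,dx$. Taylor's formula and (3.1) give
$$\tfrac3{16}[d]^2+\Pi\le\mathcal R\le\tfrac12[d]^2+\Pi,$$
$$\langle\mathbf Bd,d\rangle-\langle f(u)-f(w),d\rangle\ge\tfrac38[d]^2+\Pi\ge\tfrac34\mathcal R.$$
Testing the equation for $d$ with $d$ therefore yields
$$\Phi(d,d_t)'\le\varepsilon|d_t|^2-\tfrac34\mathcal R.\tag{3.8}$$

Next,
$$Z:=\int(|w|+|d|)^{p-1}d^2\le C\mathcal R.$$
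This follows from Sobolev's inequality if $p<5$, and from Assumption 1.2(3) if $p\ge5$. Since $|N|\le C(1+(|w|+|d|)^{p-2})d^2$, Hölder's inequality gives
$$\int|Nw_t|\le C|w_t|\,\|d\|_4^2+CZ^{\frac{p-2}{p-1}}\|w_t\|_{3(p-1)/2}\|d\|_6^{\frac2{p-1}}\le C\big(|w_t|+\|w_t\|_{2p}\big)\mathcal R.$$

The function $\mathcal G=\mathcal E+\gamma\Phi(d,d_t)$ is comparable to $\mathcal E$. By (3.7), (3.8) and Young's inequality, there is $\nu_1>0$ with
$$\mathcal G'+\tfrac14|d_t|^2+\nu_1\mathcal G\le C\big(|w_t|^2+\|w_t\|_{2p}^2\big)\mathcal G.\tag{3.9}$$
The coefficient on the right has bounded integral by Proposition 3.1. Since $\mathcal G(1)\le C$ and $\|d\|_{p+1}^{p+1}\le Z$, the assertion follows. ∎

Let $\vartheta_n\colon\mathbb R^3\to[0,1]$ be smooth, equal to $0$ for $|x|\le n$ and to $1$ for $|x|\ge2n$, with $|\nabla\vartheta_n|\le C/n$.

**Lemma 3.3.** *Let $(w,w_t)$ be bounded in $H_2\times H_1$, and let $\varepsilon w_{tt}+w_t+\mathbf Aw=f(w)+h$ on $[t_0,\infty[$. Then*
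$$|\vartheta_nw|^2+\varepsilon|\vartheta_nw_t|^2\le C\Big(e^{-\delta(t-t_0)}+\int\vartheta_n^2c+\frac1n+\sup_{t\ge t_0}|h|\Big),$$
*where $C$ depends on the bound for $(w,w_t)$.*

*Proof.* Test with $\vartheta_n^2(w_t+\gamma w)$, and use
$$\langle w,\vartheta_n^2y\rangle_{H_1}=\langle\vartheta_nw,\vartheta_ny\rangle_{H_1}+O(|w|_1|y|_1/n).$$
Let $\Psi_n$ be $E+\gamma\Phi$ evaluated at $(\vartheta_nw,\vartheta_nw_t)$, with the nonlinear term replaced by $-\int\vartheta_n^2F(w)$. As in (2.2),
$$\Psi_n'+\delta\Psi_n\le\gamma\int\vartheta_n^2c+C/n+C|h|.$$
Integrate and use (2.3). ∎

*Proof of Theorem 1.3.* We begin with (2). Let $u\in\mathcal K_\varepsilon$. Apply Propositions 3.1 and 3.2 with initial time tending to $-\infty$. This gives $\sup|u|_2\le C$.

By (2.5), $W=f'(u)$ satisfies the hypothesis of Lemma 2.3 with a uniform $M$; decrease $\varepsilon_0$ accordingly. The chain rule gives $(f(u))_t=Wu_t$, and $u_t\in L^2(\mathbb R;H_0)$ by (2.4). Apply Lemma 2.3 first with $y=u_t$ and $h=0$. Apply it again with $y=u_{tt}$ and $h=f''(u)u_t^2$. This is allowed because the first application and (2.5) give $|h|\le C|u_t|_1\in L^2(\mathbb R)$. Finally, we have
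$$\mathbf Au=f(u)-u_t-\varepsilon u_{tt},\qquad\mathbf Au_t=f'(u)u_t-u_{tt}-\varepsilon u_{ttt},\tag{3.10}$$
and the second identity bounds $|u_t|_2$. This proves (1.3).

We turn to (1). Existence is Lemma 2.1. For uniqueness, repeat the proof of Proposition 3.2 with $w\in\mathcal K_\varepsilon$ and with $u$ an energy solution having the same Cauchy data, enlarging $R$ and $K$ if necessary. The only change in (3.9) is an additional term
$$K\langle Jd,d_t+\gamma d\rangle\le\tfrac14|d_t|^2+C\mathcal G.$$
Since $\mathcal G(0)=0$, Gronwall's lemma gives $u=w$.

Now fix $\varepsilon$. Let $u_n$ be energy solutions with $\overline E_n(0)\le r$, and let $t_n\to\infty$. Construct $w_n$ as above, starting at time $t_0(r)$. The functions $w_n(t_n+\cdot)$ satisfy the bounds of Proposition 3.1. Their forcing terms $KJ(u_n-w_n)$ tend to zero by Proposition 3.2.

By Lemma 3.3, Rellich's theorem and the Arzelà–Ascoli theorem, a subsequence converges in $C^1_{\rm loc}(\mathbb R;H_0)$. By interpolation it also converges in $C_{\rm loc}(\mathbb R;V)$. The limit solves $(H_\varepsilon)$ and is bounded, with its derivative, in $H_2\times H_1$. It therefore obeys the energy identity and belongs to $\mathcal K_\varepsilon$. By Proposition 3.2, $(u_n,u_{n,t})(t_n)$ converges along this subsequence to a point of $\mathcal A_\varepsilon$. This proves attraction. Taking $u_n\in\mathcal K_\varepsilon$ proves compactness.

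For (3), let $\varepsilon_n\to0$ and $u_n\in\mathcal K_{\varepsilon_n}$. By (1.3) and Lemma 3.3 with $t_0\to-\infty$, a subsequence converges in $C_{\rm loc}(\mathbb R;H_0)$ to some $u$. The sequence is bounded in $H^3_{\rm loc}(\mathbb R;H_0)$, so interpolation in time gives convergence in $C^2_{\rm loc}(\mathbb R;H_0)$. Interpolation in space gives convergence in $C^1_{\rm loc}(\mathbb R;H_1)$.

By (2.5) and (1.3), both right sides in (3.10) converge in $H_0$. Hence $(u_n,u_{n,t})\to(u,u_t)$ in $H_2\times H_2$, locally uniformly in time, and $u\in\mathcal K_0$. Since the sequence was arbitrary, (3) follows. ∎

**Remark 3.4.** In [12], Assumption 1.2(2) is stated with $c\in L^2$. This case is covered too. Let $G$ be $F$ or $uf-\mu F$. For $|u|\le1$ we have $G=G_1u+G_2u^2+O(|u|^3)$, with $G_1\in L^2$. Where $c\le\eta^3$, evaluation at $u=\pm\eta$ gives $G_2\le C\eta$. Hence, for all $u$,
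$$G\le C\eta u^2+G_1^2/\eta+c\,\mathbf 1_{\{c>\eta^3\}},$$
and the last two terms are integrable. Take $\eta$ small and subtract $\lambda_1u/2$ from both sides of the equation.

**Remark 3.5.** Neither component of $\mathcal A_\varepsilon$ need lie in any $H_s$ with $s>2$. Let $\Omega$ be a ball, $\mathbf A=-\Delta$ and $f=W(x)u-\zeta(u)$. Here $\zeta$ is smooth, vanishes near $0$ and equals $u^3$ for large $|u|$. Choose a bounded $W>\lambda_1(-\Delta)+1$ that belongs to no $H^\sigma_{\rm loc}$ with $\sigma>0$.

The first eigenfunction $y$ of $-\Delta-W$ is bounded, positive and $C^1$, with eigenvalue $-a<0$. Since $\mathbf Ay=(W-a)y$, it lies in no $H_s$ with $s>2$. If $\lambda>0$ and $\varepsilon\lambda^2+\lambda=a$, then $e^{\lambda t}y$ coincides with an element of $\mathcal K_\varepsilon$ for $t$ near $-\infty$.

## 4. Failure of lower semicontinuity

Let $\Omega$ and $\mathbf A$ be as in Theorem 1.4, and put $L=\mathbf A-9$. The words *even* and *odd* refer to the reflection $x_2\mapsto-x_2$. The operator $L$ has the simple eigenvalue $-3$, with an even eigenfunction. Its kernel has the orthonormal basis
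$$\phi=4\pi^{-3/2}\sin2x_1\cos x_2\cos2x_3,\qquad\psi=4\pi^{-3/2}\cos x_1\sin2x_2\cos2x_3.$$
The rest of its spectrum lies in $[3,\infty[$. We shall use the inequality
$$\|y\|_\infty\le C|y|^{1/4}|y|_2^{3/4}.\tag{4.1}$$

We take $f=9u+g$, with $g$ even in $x_2$ and flat at $u=0$. Solutions leaving $0$ in the direction $\phi$ will cross infinitely many regions that alternately contract and expand their odd part. Inertia replaces a growth rate $a$ by the smaller rate
$$\lambda_\varepsilon(a)=\frac{2a}{1+\sqrt{1+4\varepsilon a}}\le a-\frac{\varepsilon a^2}4\qquad(|a|\le\tfrac18,\ 0\le\varepsilon\le1),\tag{4.2}$$
which solves $\varepsilon\lambda^2+\lambda=a$. We choose the crossing times so that expansion prevails for $\varepsilon=0$, while contraction prevails near $0$ for every $\varepsilon>0$.

Put $\kappa=10^{-3}$ and $\rho=1/40$. Let $\omega$ be the small ball centered at $(\pi/4,0,0)$ for which $\max_{\bar\omega}|\psi/\phi|=\kappa$; on it $\phi\ge1/2$. Fix a smooth even $\chi\ge0$ with $\{\chi>0\}=\omega$. For a function $u$ we write $s=u/\phi$ on $\bar\omega$. Let $\zeta$ be a smooth odd function that vanishes on $[-\rho,\rho]$, equals $u^3$ for large $|u|$, and has $\zeta(u)/u$ strictly increasing for $u\ge\rho$. Write $E_0(u)=E(u,0)$.

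**Lemma 4.1.** *There are $\tau>0$, numbers $r_j=r_0100^{-j^2}$, and a smooth $h_0\ge0$, with the following properties. The zero set of $h_0$ is $\{0\}\cup\bigcup_{j\ge1}[4r_j,10r_j]$. For large $|s|$, $h_0$ is a positive multiple of $|s|^3$ if $s<0$, and is constant if $s>0$. Whenever*
$$g=-\zeta(u)+\chi h_0(u/\phi)+\tilde g,\qquad\|\tilde g\|_{C^1}\le\tau,$$
*we have $|\partial_ug|\le1$ for $|u|\le\rho$, and every equilibrium with $\|u\|_\infty\ge\rho$ has $E_0(u)<0$.*

*Proof.* At an equilibrium, $E_0$ equals $\Lambda_g(u)=\int(\frac12ug-G)$, where $G=\int_0^ug$. We have $\Lambda_{-\zeta}\le0$, with equality exactly when $\|u\|_\infty\le\rho$.

Let $\Sigma=\{u\in\ker L\mid\|u\|_\infty=\rho\}$. Given a small $s_0$, choose $r_0<s_0/14$ and a smooth $h\ge0$ with the required zero set. We take $h=|s|^3$ for $s\le-s_0$, $h=1$ for $s\ge s_0$, and $h\le1$ in between. As $s_0\to0$,
$$\Lambda_{\chi h}(u)\to-\int_\omega\chi\phi\big(\tfrac14s_-^4+\tfrac12s_+\big)<0$$
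uniformly on $\Sigma$. Fix $s_0$ so that $\Lambda_{\chi h}<0$ on $\Sigma$.

Take $h_0=\eta h$ and, for the moment, $\tilde g=0$. Equilibria are bounded in $H_2$, uniformly for small $\eta$. Suppose that $\eta_n\to0$ and that $u_n$ are equilibria with $\|u_n\|_\infty\ge\rho$ and $E_0(u_n)\ge0$. A subsequence converges uniformly to an equilibrium $u$ for $g=-\zeta$, with $\Lambda_{-\zeta}(u)\ge0$. Thus $u\in\Sigma$. But then $E_0(u_n)\le\eta_n\Lambda_{\chi h}(u_n)<0$ for large $n$, a contradiction.

Fix a small $\eta$. The same compactness shows that the conclusion survives the addition of a small $\tilde g$. ∎

Fix an even $\xi\in C_c^\infty(\omega)$ with $\xi\le0$ and $\xi\not\equiv0$. For small $\alpha$, put
$$\phi_\alpha=\phi+\alpha\xi,\qquad b_\alpha=\alpha L\xi/\phi_\alpha,\qquad L_\alpha=L-b_\alpha,$$
with $b_\alpha=0$ outside $\omega$. Then $L_\alpha\phi_\alpha=0$. Let $-a(\alpha)$ be the lowest odd eigenvalue of $L_\alpha$, with normalized eigenfunction $\psi_\alpha=\psi+O(\alpha)$ in $H_2$. On $\omega$ we have $L(\psi^2/\phi)=-2\phi|\nabla(\psi/\phi)|^2$, so
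$$a(\alpha)=-2\alpha\int\xi\phi|\nabla(\psi/\phi)|^2+O(\alpha^2).$$
Thus $a(\alpha)$ has the sign of $\alpha$. All eigenvalues of $L_\alpha$ other than $0$ and $-a(\alpha)$ have modulus at least $2$.

Choose $\theta\in C_c^\infty(]\frac12,14[)$ equal to $1$ on $[1,13]$. Our nonlinearity is
$$g=-\zeta(u)+\chi h_0(u/\phi)+\sum_{j\ge1}\Big(\theta\big(u/(r_j\phi)\big)b_{\alpha_j}u+\chi h_j(u/\phi_{\alpha_j})\Big).\tag{4.3}$$
Here $\alpha_j>0$ for odd $j$ and $\alpha_j<0$ for even $j$. The functions $h_j\in C_c^\infty(]3r_j,11r_j[)$ are nonnegative, and positive on $[3.5r_j,10.5r_j]$. We require both terms of the $j$th summand to have $C^j$ norm at most $2^{-j-1}\tau$. Then $f=9u+g$ is smooth and satisfies Assumption 1.2 with $p=3$, and $g$ is flat at $u=0$. Put
$$k=h_0(s)+\sum_jh_j(u/\phi_{\alpha_j}).$$
For small $\alpha_j$, this function is positive at every point of $\omega$ where $u\ne0$.

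We impose one more condition on $\alpha_j$. Consider the set of $u$ with $|u|_2\le1$ for which $s(\bar\omega)$ meets $[r_j/2,14r_j]$ but is not contained in $]3r_j,11r_j[$. This set is compact in $C(\overline\Omega)$. Since $s(\bar\omega)$ is an interval, $\langle\chi h_0(s),\phi\rangle$ has a positive lower bound $m_j$ on it. We require the first term of the $j$th summand to have $L^1$ norm at most $2^{-j}\kappa m_j$, for every $u$.

Let $|u|_2\le1$ and $\|u\|_\infty\le\rho$. If $s(\bar\omega)$ is contained in none of the intervals $]3r_j,11r_j[$, then $\|g(u)-\chi k\|_1\le\kappa\langle\chi k,\phi\rangle$. Hence
$$\langle g(u),\phi\rangle\ge\tfrac12\langle\chi k,\phi\rangle,\qquad|\langle g(u),\psi\rangle|\le3\kappa\langle g(u),\phi\rangle.\tag{4.4}$$
If instead $s(\bar\omega)\subset[r_j,13r_j]$, then
$$g(u)=b_{\alpha_j}u+\chi k.\tag{4.5}$$

**Lemma 4.2.** *There is $c_0>0$ such that every nonzero equilibrium has $E_0\le-c_0$.*

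*Proof.* Let $u$ be an equilibrium with $\|u\|_\infty\le\rho$. Then $|u|_2\le10\rho|\Omega|^{1/2}<1$. If (4.5) holds, testing with $\phi_{\alpha_j}$ gives $\langle\chi k,\phi_{\alpha_j}\rangle=0$, which is impossible. So (4.4) holds, and testing with $\phi$ gives $u=0$ on $\omega$. Then $Lu=0$, and hence $u=0$. The remaining equilibria form a compact set, on which $E_0<0$ by Lemma 4.1. ∎

For a solution with $0\le\varepsilon\le1$, let $z$ be its odd part, and put
$$X=\langle u+\varepsilon u_t,\phi\rangle,\qquad Y=\langle u+\varepsilon u_t,\psi\rangle,\qquad S=\max(|X|,|Y|).$$
Then $X'=\langle g(u),\phi\rangle$ and $Y'=\langle g(u),\psi\rangle$. We call the solution *slow* on an interval if, there,

- **(S1)** $|u|_2+|u_t|\le1$ and $\|u\|_\infty\le\rho$;
- **(S2)** $\|u-X\phi-Y\psi\|_\infty+\varepsilon|u_t|\le\kappa^2S$;
- **(S3)** $Y\ne0$ and $|z|+\varepsilon|z_t|\le2|Y|$.

**Lemma 4.3.** *Let $0<\varepsilon\le\varepsilon_0$. If $u\in\mathcal K_\varepsilon$ is not even and $u(t)\to0$ in $H_1$ as $t\to-\infty$, then $u$ is slow near $t=-\infty$.*

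*Proof.* Constants may depend on $\varepsilon$ here. By (1.3), $u_t$ and $u_{tt}$ tend to $0$ in $H_0$ as $t\to-\infty$. So $|u|_2\to0$, and (S1) holds eventually. Let $\eta(t)$ be the supremum of $|\partial_ug(x,y)|$ over $|y|\le\sup_{\tau\le t}\|u(\tau)\|_\infty$. Then $\eta(t)\to0$.

On the invariant subspace $\{X=Y=0\}$ of $H_1\times H_0$, the equation $\varepsilon y_{tt}+y_t+Ly=0$ has an exponential dichotomy with rate $1/4$. Its unstable part is even. Thus $Z=(z-Y\psi,z_t)$ satisfies
$$|Z(t)|\le C\eta(t)\int_{-\infty}^te^{-(t-\tau)/4}|z(\tau)|\,d\tau,\qquad\text{and}\qquad|Y'|\le\eta|z|.$$
Set $N(t)=\sup_{\tau\le t}e^{(\tau-t)/8}|z(\tau)|$. For $\tau\le t$ we get
$$|z(\tau)|\le|Y(t)|+C\eta(t)N(t)e^{(t-\tau)/8}.$$
Hence $N\le2|Y|$ near $-\infty$, and $|Z|+|Y'|=o(|Y|)$. If $Y$ vanished at such a time, $u$ would be even. This proves (S3), and also shows that $e^{t/100}=o(S(t))$.

Shift time so that $\eta(0)$ is small. For $t\le0$, the pair $U=(u-X\phi-Y\psi,u_t)$ satisfies
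$$|U(t)|\le C\int_{-\infty}^0e^{-|t-\tau|/4}|g(u(\tau))|\,d\tau+Ce^{t/4}.\tag{4.6}$$
Set $M(t)=\sup_{\tau\le0}e^{-|t-\tau|/100}|u(\tau)|$. Using (4.6) and $|X'|+|Y'|\le2\eta(0)|u|$, we find
$$M(t)\le CS(t)+C\eta(0)M(t)+Ce^{t/100}.$$
Thus $M\le CS$ near $-\infty$. Flatness of $g$ and (4.1) give $|g(u)|\le C|u|^{10}$. Inserting this in (4.6), we obtain $|U|\le CS^{10}$. Now (4.1) gives (S2). ∎

We record some properties of slow solutions. They satisfy $|Y'|\le2|Y|$, and $|s-X-Y\psi/\phi|\le2\kappa^2S$ on $\bar\omega$. Since $\psi/\phi$ takes the values $0$ and $\pm\kappa$ there, the inclusion $s(\bar\omega)\subset\,]3r_j,11r_j[$ forces
$$2.5r_j<X<11.5r_j,\qquad S\le5r_j/\kappa.\tag{4.7}$$
Whenever (4.7) fails for every $j$, (4.4) gives
$$X'>0,\qquad X'\ge\tfrac12\langle\chi h_0(s),\phi\rangle,\qquad|Y'|\le3\kappa X'.\tag{4.8}$$

We call a slow solution *thin* when $|Y|\le X$. In that case $|s-X|\le2\kappa X$. If also $2r_j\le X\le12r_j$, then (4.5) holds. With $\alpha=\alpha_j$, $a_j=a(\alpha_j)$ and $\lambda=\lambda_\varepsilon(a_j)$, define
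$$X_\alpha=\frac{\langle u+\varepsilon u_t,\phi_\alpha\rangle}{|\phi_\alpha|^2},\qquad Y_\alpha=\langle(1+\varepsilon\lambda)u+\varepsilon u_t,\psi_\alpha\rangle.$$
Then
$$X_\alpha'=\frac{\langle\chi k,\phi_\alpha\rangle}{|\phi_\alpha|^2}>0,\qquad Y_\alpha'=\lambda Y_\alpha+\langle\chi k,\psi_\alpha\rangle.\tag{4.9}$$
By (S2) and (S3), we can fix the $\alpha_j$ so small that $|a_j|\le1/8$ and, in this situation,
$$|X_\alpha-X|\le\kappa X,\quad|Y_\alpha-Y|\le\kappa|Y|,\quad\Big|\frac u{\phi_\alpha}-X_\alpha\Big|\le\frac{r_j}{10},\quad|\langle\chi k,\psi_\alpha\rangle|\le2\kappa X_\alpha'.\tag{4.10}$$
Only the functions $h_j$ remain to be chosen. By *block $j$* we mean the region $2r_j\le X\le2r_{j-1}$.

**Proposition 4.4.** *Given $j\ge1$ and $\sigma\in\,]0,1[$, there are a function $\ell$ and a constant $C_j\ge0$ with the following property. Let $T$ be sufficiently large, $h_j=\ell/T$ and $\varepsilon\in\{0\}\cup[1/j,1]$. If a solution is thin and lies in block $j$ on $[t',t'']$, then*

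- *(a) $\big|\log|Y(t'')/Y(t')|-\lambda_\varepsilon(a_j)(t''-t')\big|\le\sigma(t''-t')+C_j$;*
- *(b) $t''-t'\le(1+\sigma)T$, and $t''-t'\ge(1-\sigma)T$ if $X(t')=2r_j$ and $X(t'')=2r_{j-1}$.*

*The constant $C_j$ does not depend on $T$. Neither $C_j$ nor the threshold for $T$ depends on the other $h_i$.*

*Proof.* Write $r=r_j$, $\alpha=\alpha_j$ and $n=\langle\chi,\phi_\alpha\rangle/|\phi_\alpha|^2$. Where $X\ge12r$, (4.8) bounds $X'$ below by a positive constant. These times therefore form a final subinterval of bounded length, on which $|Y'|\le2|Y|$. It suffices to study the initial subinterval $I$ on which $X\le12r$. There (4.9) holds, and $X_\alpha$ increases by at most $11r$.

Choose $N$ with $11r/(nN)\le\sigma/2$. Choose $\ell\in C_c^\infty(]3r,11r[)$, nonnegative and positive on $[3.5r,10.5r]$, such that
$$\ell\ge N\ \text{ on }[3.5r,10.5r]\setminus[6.5r,7.5r],\qquad\int_{6r}^{8r}\frac{ds}{\ell(s)}=n.$$

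(a) Only the odd part of $k$ contributes to $\langle\chi k,\psi_\alpha\rangle$. By (S3),
$$|Y_\alpha'-\lambda Y_\alpha|\le C\Big(\max_{s(\bar\omega)}|h_0'|+\max|\ell'|/T\Big)|Y_\alpha|.$$
Choose an open interval $I'\supset[4r,10r]$ on which $C|h_0'|\le\sigma/2$. When $s(\bar\omega)\subset I'$ and $T$ is large, the right side is at most $\sigma|Y_\alpha|$.

At all other times, the compactness argument used for $m_j$ bounds $X_\alpha'$ below by a positive constant independent of $T$. These times have bounded total measure, and during them $|Y_\alpha'/Y_\alpha|$ is bounded. With (4.10), this proves (a).

(b) If $X_\alpha\notin[6r,8r]$, then (4.10) gives $k\ge N/T$ on $\omega$ for large $T$. Indeed, at each point either $h_j\ge N/T$, or $h_0(s)$ is bounded below by a positive constant. The time spent with $X_\alpha\notin[6r,8r]$ is therefore at most $\sigma T/2$.

If $X_\alpha\in[5r,9r]$, then $h_0(s)=0$, so $k$ and $X_\alpha'$ are $O(1/T)$. Let $X_\alpha(t)\in[6r,8r]$, with $t$ at distance at least $\sqrt T$ from the ends of $I$. Then $X_\alpha\in[5r,9r]$ on $[t-\sqrt T,t+\sqrt T]$.

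Since $a_j\ne0$, the equation $\varepsilon y_{tt}+y_t+L_\alpha y=0$ has an exponential dichotomy on $\{X_\alpha=0\}$. Its constants are uniform for $\varepsilon\in[1/j,1]$, and the case $\varepsilon=0$ is immediate in $H_0$. Variation of constants on the above interval, together with (S1), gives
$$|u(t)-X_\alpha(t)\phi_\alpha|\le C\big(T^{-1}+e^{-c_1\sqrt T}\big)$$
for some $c_1>0$. By (4.1) and (4.9), uniformly as $T\to\infty$,
$$X_\alpha'=(1+o(1))\,n\,\ell(X_\alpha)/T.$$
The excluded times have measure at most $2\sqrt T$, and during them $X_\alpha$ advances by $O(T^{-1/2})$. By the normalization of $\ell$, the time spent in $[6r,8r]$ is at most $T+o(T)$. It equals $T+o(T)$ for a full crossing. This proves (b). ∎

*Proof of Theorem 1.4.* For each odd $j$, put $\nu_j=a_j/(8j)$ and
$$T_j=(1+\nu_j)\Theta_j/a_j,\qquad T_{j+1}=\Theta_j/|a_{j+1}|,$$
where $\Theta_j$ will be large. By (4.2), $\lambda_\varepsilon(a_j)\le(1-2\nu_j)a_j$ for $\varepsilon\in[1/j,1]$. Choose $\sigma=\sigma_j<\min(a_j,|a_{j+1}|)$, independent of $\Theta_j$, so small that
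$$(a_j-\sigma)(1-\sigma)T_j-(|a_{j+1}|+\sigma)(1+\sigma)T_{j+1}\ge\nu_j\Theta_j/2,\tag{4.11}$$
$$\big((1-2\nu_j)a_j+\sigma\big)(1+\sigma)T_j-(|a_{j+1}|-\sigma)(1-\sigma)T_{j+1}\le-\nu_j\Theta_j/2.\tag{4.12}$$
Apply Proposition 4.4 with this $\sigma$ to blocks $j$ and $j+1$. This fixes all the constants $C_i$. Put $\eta_j=r_{j+1}e^{-C_j-C_{j+1}}$ for odd $j$.

Finally, take $\Theta_j$ so large that the proposition applies with $T_j,T_{j+1}\ge2$, the smallness requirements on $h_j$ and $h_{j+1}$ hold, and
$$\exp(C_j+C_{j+1}-\nu_j\Theta_j/2)\le\min(1,\eta_{j+2}/\eta_j).\tag{4.13}$$
This completes the definition of $f$.

*Step 1. The set $\mathcal A_0$ contains a point $(u_*,v_*)$ with $u_*$ not even and $E_0(u_*)>-c_0$.*

We use the equivariant center manifold theorem [5]. It gives a $C^1$ map $\Gamma$ from a neighborhood of $0$ in $\ker L$ to $H_2\cap(\ker L)^\perp$, commuting with the reflection, with $\Gamma(0)=0$ and $D\Gamma(0)=0$. Its graph is locally invariant for $(P)$. On the graph, $(P)$ reduces to a $C^1$ planar equation for $(X,Y)$ that leaves $\{Y=0\}$ invariant. Solutions on the graph with $Y\ne0$ are therefore slow near $0$.

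Take a large odd $j$. Let $u_*$ be the point of the graph with $X=2r_{j-1}$ and $Y=\eta_j$, and follow its orbit backward. By (4.8), a backward orbit can leave a block only through the lower end. In block $j$, part (a) gives $|Y|\le\eta_je^{C_j}<X$. So the orbit stays thin and, by (b), crosses the block.

In block $j+1$, parts (a) and (b), with (4.11) and (4.13), give $|Y|\le\eta_{j+2}<X$. The orbit crosses this block too, and arrives at $X=2r_{j+1}$ with $|Y|\le\eta_{j+2}$. By induction, it exists for all negative times and tends to $0$. Its forward continuation is bounded by [10], so it belongs to $\mathcal K_0$. For large $j$ we have $E_0(u_*)>-c_0$.

*Step 2. If $0<\varepsilon\le\varepsilon_0$, $(u_0,v_0)\in\mathcal A_\varepsilon$ and $E(u_0,v_0)>-c_0$, then $u_0$ is even.*

Let $u\in\mathcal K_\varepsilon$ pass through this point. By (1.3) and the energy identity, its limit points as $t\to-\infty$ are equilibria of energy greater than $-c_0$. Lemma 4.2 gives $u(t)\to0$. Suppose that $u$ is not even. Then it is slow near $-\infty$, by Lemma 4.3.

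For large $i$, let $t_i$ be the first time at which $S=2r_i$. Let $t_*$ be the last time before $t_i$ at which $S=5r_{i+1}/\kappa$. On $]t_*,t_i]$, condition (4.7) fails for every index, so (4.8) holds. Since $r_{i+1}/r_i\to0$, integration gives, for large $i$,
$$X(t_i)=2r_i,\qquad|Y(t_i)|\le7\kappa r_i.\tag{4.14}$$
By (4.8), $X$ cannot return below $2r_i$. Thus the solution lies in block $i$ on $[t_i,t_{i-1}]$.

Let $j\ge1/\varepsilon$ be large and odd. In block $j+1$ we have $\lambda<0$. As long as the solution is thin and $X\le12r_{j+1}$, (4.9) and (4.10) give $|Y_\alpha|'\le2\kappa X_\alpha'$. With (4.14), this yields $|Y|\le31\kappa r_{j+1}<X$. In the rest of the block, (4.8) gives $|Y|\le31\kappa r_{j+1}+3\kappa X<X$. So the solution crosses block $j+1$ while remaining thin.

Apply Proposition 4.4 to this crossing, and then to block $j$ for as long as the solution stays thin. By (4.12) and (4.13), in block $j$ we have
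$$|Y(t)|\le|Y(t_{j+1})|\exp(C_j+C_{j+1}-\nu_j\Theta_j/2)\le|Y(t_{j+1})|<X(t).$$
Hence the solution stays thin throughout block $j$, and $|Y(t_{j-1})|\le|Y(t_{j+1})|$. This holds for all large odd $j$, while $Y(t_i)\to0$ as $i\to\infty$. It follows that $Y(t_{j-1})=0$, contradicting (S3).

*Step 3. Conclusion.* Suppose that $\varepsilon_n\to0$, $(u_n,v_n)\in\mathcal A_{\varepsilon_n}$ and $u_n\to u_*$ in $L^2$. By (1.3) and interpolation, $u_n\to u_*$ in $H_1$. Thus $E(u_n,v_n)\ge E_0(u_n)>-c_0$ for large $n$. By Step 2 these $u_n$ are even, and so is $u_*$. This contradicts Step 1. ∎

## References

[1] H. Brezis and T. Kato, *Remarks on the Schrödinger operator with singular complex potentials*, J. Math. Pures Appl. 58 (1979).

[2] T. Eiter and R. Lasarzik, *Existence of energy-variational solutions to a class of hyperbolic conservation laws*, Calc. Var. Partial Differential Equations 63 (2024).

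[3] J. K. Hale and G. Raugel, *Upper semicontinuity of the attractor for a singularly perturbed hyperbolic equation*, J. Differential Equations 73 (1988), 197–214.

[4] J. K. Hale and G. Raugel, *Lower semicontinuity of the attractor for a singularly perturbed hyperbolic equation*, J. Dynam. Differential Equations 2 (1990), 19–67.

[5] M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems*, Springer, 2011, Chapter 2.

[6] V. Kalantarov, A. Savostianov and S. Zelik, *Attractors for damped quintic wave equations in bounded domains*, Ann. Henri Poincaré 17 (2016).

[7] D. Li, *Asymptotics of singularly perturbed damped wave equations with super-cubic exponent*, Discrete Contin. Dyn. Syst. Ser. B 27 (2022).

[8] P. Poláčik and K. P. Rybakowski, *Nonconvergent bounded trajectories in semilinear heat equations*, J. Differential Equations 124 (1996).

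[9] M. Prizzi, *Regularity of invariant sets in semilinear damped wave equations*, J. Differential Equations 247 (2009); arXiv:0903.2782.

[10] M. Prizzi and K. P. Rybakowski, *Attractors for reaction-diffusion equations on arbitrary unbounded domains*, Topol. Methods Nonlinear Anal. 30 (2007).

[11] M. Prizzi and K. P. Rybakowski, *Attractors for semilinear damped wave equations on arbitrary unbounded domains*, Topol. Methods Nonlinear Anal. 31 (2008), 49–82.

[12] M. Prizzi and K. P. Rybakowski, *Attractors for singularly perturbed damped wave equations on unbounded domains*, Topol. Methods Nonlinear Anal. 32 (2008), 1–20; arXiv:math/0703642.

[13] M. Struwe, *On uniqueness and stability for supercritical nonlinear wave and Schrödinger equations*, Int. Math. Res. Not. (2006).

[14] B. Wang, *Attractors for reaction-diffusion equations in unbounded domains*, Physica D 128 (1999), 41–52.

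[15] S. Zelik, *Asymptotic regularity of solutions of singularly perturbed damped wave equations with supercritical nonlinearities*, Discrete Contin. Dyn. Syst. 11 (2004), 351–392.
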